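\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\arraystretch}{1.2}

\begin{document}

\title{A short proof of explicit estimates for the logarithmic derivative and the reciprocal of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $t\ge 13$, we show that $|\zeta'(\sigma+it)/\zeta(\sigma+it)|$ is at most $2.1$ divided by the horizontal distance from $\sigma+it$ to the edge of the classical zero-free region. The proof is a term-by-term comparison in the partial fraction expansion of $\zeta'/\zeta$. This one inequality gives Leong's explicit bounds $\zeta'/\zeta\ll\log t$, $1/\zeta\ll\log t$ and $1/\zeta\ll(\log t)^{11/12}$, in the same ranges and with smaller constants, given in closed form. The same comparison gives his bound $1/\zeta\ll(\log t)^{2/3}(\log\log t)^{1/4}$ in the Korobov--Vinogradov region.
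\end{abstract}

\section{Introduction}

To estimate $\sum_{n\le x}\Lambda(n)$ or $\sum_{n\le x}\mu(n)$ by contour integration, one needs to know how large $\zeta'(s)/\zeta(s)$ and $1/\zeta(s)$ can be inside a zero-free region. Leong \cite{Leong} proved explicit bounds of order $\log t$ for both functions in the classical region. He also lowered the order to $(\log t)^{11/12}$ for the reciprocal. The purpose of this article is to give a simpler proof of these results, which are Corollaries 1--5 of \cite{Leong}, including all their tabulated cases.

We state the results in \S\ref{main}, after recalling the earlier method. Trudgian \cite{Trudgian} made explicit the local argument of Landau \cite{Landau}, \cite[\S3.9]{Titchmarsh}, and this approach was developed in \cite{HLY}, \cite{CHL}, \cite{Leong} and, most recently, by Lee and Leong \cite{LL}. In \cite{Leong}, one first bounds $\zeta$ on a disc, using a subconvexity estimate and the Phragm\'en--Lindel\"of principle. The Borel--Carath\'eodory theorem is then applied twice, the heights below and above $3\cdot10^{12}$ are treated separately, and five parameters are optimised by computer for each width of region. The bound for $1/\zeta$ is assembled from the resulting table, and the exponent $11/12$ takes a further application of Phragm\'en--Lindel\"of.

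Our proof of the explicit bounds has none of these steps. We compare $1/(s-\rho)$, for each zero $\rho$, with its value at a point just to the right of the $1$-line. The difference is controlled by the real part of the second value. These real parts are positive, and their sum is known from the Hadamard product. The outcome is
\begin{equation}\label{key}
\left|\frac{\zeta'}{\zeta}(\sigma+it)\right|\le\frac{2.1}{\sigma-1+c/\log t}
\qquad\left(t\ge13,\quad \sigma>1-\frac{c}{\log t}\right),
\end{equation}
where $c=1/5.558691$ is the constant of the zero-free region. The right-hand side can be integrated exactly, which bounds $1/\zeta$. Used at height $2t$, the same inequality carries the bound $\zeta(1+2it)\ll(\log t)^{2/3}$ to the right of the $1$-line, and this gives the exponent $11/12$.

The ingredients are classical. The use of positivity in the sum over zeros goes back to de la Vall\'ee Poussin. The comparison with the point $1+1/\log t+it$ appears, in a local form and without constants, in Montgomery and Vaughan \cite[Theorem 6.7]{MV}, which is the closest earlier argument. The idea of combining $3+4\cos\theta+\cos2\theta\ge0$ with the bound $(\log t)^{2/3}$ is Leong's. Our contribution is the uniform inequality \eqref{key}, and the observation that it replaces both the analytic apparatus and the computations described above.

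\section{Main results}\label{main}

\subsection{Properties of the Riemann zeta function}

Write $s=\sigma+it$, and let $\rho=\beta+i\gamma$ denote the non-trivial zeros of $\zeta$, counted with multiplicity. They satisfy $|\gamma|>14$. As in \cite{Leong}, we use the zero-free region of Mossinghoff, Trudgian and Yang \cite{MTY}:
\begin{equation}\label{zfr}
\beta<1-\frac{c}{\log|\gamma|},\qquad c=\frac1{W_0}<0.18,\qquad W_0=5.558691 .
\end{equation}
For Corollaries \ref{corY'} and \ref{corKV} only, we need Ford's estimate \cite[Theorem 1]{Ford}:
\begin{equation}\label{ford}
|\zeta(\sigma+it)|\le76.2\,t^{4.45(1-\sigma)^{3/2}}(\log t)^{2/3}\qquad(\tfrac12\le\sigma\le1,\ t\ge3).
\end{equation}
(A version with slightly better constants is an input to \cite{Leong}.) We write $RH(T)$ for the statement that $\beta=1/2$ whenever $|\gamma|\le T$. Platt and Trudgian \cite{PT} proved $RH(H_0)$ for $H_0=3\,000\,175\,332\,800$.

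Given $W_0<W\le\infty$, put $v=1-W_0/W$. Our main results concern the region
\begin{equation}\label{region}
t\ge13,\qquad \sigma\ge1-\frac1{W\log t}.
\end{equation}
When $W=\infty$, this means $\sigma\ge1$, and $v=1$.

\subsection{Bounds on $|\zeta'(s)/\zeta(s)|$}

\begin{corollary}\label{corQ}
In the region \eqref{region},
\[
\left|\frac{\zeta'}{\zeta}(s)\right|\le Q\log t,\qquad Q=\frac{11.7}{v}.
\]
\end{corollary}

\begin{corollary}\label{corRH}
Assume $RH(T)$, and let $1/2<\sigma_0\le1$. For $\sigma\ge\sigma_0$ and $2\le t\le T-1/2$,
\[
\left|\frac{\zeta'}{\zeta}(s)\right|\le\frac{\log t+4}{\sigma_0-1/2}.
\]
For $t\ge13$ the right-hand side is at most $2.56(\log t)/(\sigma_0-1/2)$. The result is unconditional with $T=H_0$, and under the Riemann hypothesis one may take $T=\infty$.
\end{corollary}

\subsection{Bounds on $|1/\zeta(s)|$}

\begin{corollary}\label{corY}
In the region \eqref{region},
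\[
\left|\frac1{\zeta(s)}\right|\le Y\log t,\qquad Y=\frac{26}{v^{2.1}}.
\]
Moreover, $|1/\zeta(1+it)|\le26\log t$ for all $t\ge2$.
\end{corollary}

\begin{corollary}\label{corY'}
In the region \eqref{region},
\[
\left|\frac1{\zeta(s)}\right|\le Y'(\log t)^{11/12},\qquad Y'=\frac{78}{v^{2.1}}.
\]
Moreover, $|1/\zeta(1+it)|\le78(\log t)^{11/12}$ for all $t\ge2$.
\end{corollary}

These four statements contain Corollaries 1--5 of \cite{Leong}. Table \ref{table} compares the constants for every $W$ at which $Y$ and $Y'$ are tabulated there. The longer table of $Q$ in \cite{Leong} has $Qv>29$ in every row, against our $11.7$. The table of constants $Q_{RH(H_0)}$ has $(\sigma_0-1/2)Q_{RH(H_0)}>4$ in every row, against our $2.56$. For $\sigma=1$ and $t\ge2$, the constants in \cite{Leong} are $29.388$ and $81.900$, against our $26$ and $78$.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c||c|c||c|c|}
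\hline
 & \multicolumn{2}{c||}{$Q$} & \multicolumn{2}{c||}{$Y$} & \multicolumn{2}{c|}{$Y'$}\\
$W$ & here & \cite{Leong} & here & \cite{Leong} & here & \cite{Leong}\\ \hline
$5.56$ & $49700$ & $170199$ & $1.1\cdot10^9$ & $7.59\cdot10^{31}$ & $3.3\cdot10^9$ & $2.17\cdot10^{32}$\\
$6$ & $160$ & $496.670$ & $6240$ & $2.46\cdot10^9$ & $18720$ & $6.99\cdot10^9$\\
$7$ & $57$ & $168.924$ & $719$ & $1.83\cdot10^6$ & $2157$ & $5.21\cdot10^6$\\
$8$ & $39$ & $109.668$ & $315$ & $89357$ & $945$ & $2.55\cdot10^5$\\
$9$ & $31$ & $84.858$ & $196$ & $19482$ & $588$ & $55579$\\
$10$ & $27$ & $71.220$ & $143$ & $7589$ & $429$ & $21649$\\
$11$ & $24$ & $62.611$ & $115$ & $3972$ & $345$ & $11331$\\
$12$ & $22$ & $56.653$ & $97$ & $2472$ & $291$ & $7051$\\
$13$ & $21$ & $52.306$ & $84$ & $1719$ & $252$ & $4904$\\
$\infty$ & $11.7$ & $24.303$ & $26$ & $30.812$ & $78$ & $87.725$\\ \hline
\end{tabular}
\caption{The constants of Corollaries \ref{corQ}, \ref{corY} and \ref{corY'}, rounded up, and those of \cite{Leong}.}
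\label{table}
\end{table}

Leong also states, without explicit constants, the corresponding bounds in wider regions. We prove these too. Put $\eta(t)=(\log t)^{-2/3}(\log\log t)^{-1/3}$, and fix $Z_0$ such that every zero satisfies $\beta\le1-\eta(|\gamma|)/Z_0$. By \cite{Bellotti}, one may take $Z_0=53.989$.

\begin{corollary}\label{corKV}
Let $Z>Z_0$. For $t\ge13$ and $\sigma\ge1-\eta(t)/Z$,
\[
1/\zeta(s)\ll_Z(\log t)^{2/3}(\log\log t)^{1/4}.
\]
\end{corollary}

A zero-free region of Littlewood's shape $\sigma\ge1-\log\log t/(Z'\log t)$ lies inside this one for large $t$. So the bound $1/\zeta(s)\ll(\log t)^{11/12}(\log\log t)^{-3/4}$ stated for it in \cite{Leong} follows as well.

\section{Some preliminaries}

We need three elementary lemmas. The first concerns the half-plane of absolute convergence. Its first inequality is well known \cite[Lemma 70.1]{HT}. Its last is the usual $3$--$4$--$1$ inequality, arranged so that one abscissa $\sigma_1$ serves for all $\sigma\ge\sigma_1$.

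\begin{lemma}\label{euler}
For $\sigma\ge\sigma_1>1$ and real $t$,
\begin{align}
|\zeta'(s)/\zeta(s)|&\le\frac1{\sigma-1},\label{e1}\\
|1/\zeta(s)|&\le\zeta(\sigma_1)\le1+\frac1{\sigma_1-1},\label{e2}\\
|1/\zeta(s)|&\le\zeta(\sigma_1)^{3/4}\,|\zeta(\sigma_1+2it)|^{1/4}.\label{e3}
\end{align}
\end{lemma}

\begin{proof}
We have $|\zeta'(s)/\zeta(s)|\le-\zeta'(\sigma)/\zeta(\sigma)$. Since $\log n\le\sum_{m<n}1/m$,
\[
-\zeta'(\sigma)\le\sum_{m\ge1}\frac1m\sum_{n>m}\frac1{n^\sigma}\le\sum_{m\ge1}\frac1m\cdot\frac{m^{1-\sigma}}{\sigma-1}=\frac{\zeta(\sigma)}{\sigma-1},
\]
which proves \eqref{e1}. The bound \eqref{e2} follows from $1/\zeta(s)=\sum\mu(n)n^{-s}$ and the integral test. Finally, $-4\cos\theta\le3+\cos2\theta$, and the right-hand side is positive. Hence
\[
-4\log|\zeta(s)|=-4\sum_{n\ge2}\frac{\Lambda(n)\cos(t\log n)}{n^\sigma\log n}
\le\sum_{n\ge2}\frac{\Lambda(n)\bigl(3+\cos(2t\log n)\bigr)}{n^{\sigma_1}\log n},
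\]
which is \eqref{e3}.
\end{proof}

Next recall the partial fraction expansion \cite[Chapter 12]{Davenport}
\begin{equation}\label{hadamard}
\frac{\zeta'}{\zeta}(s)+G(s)=\sum_\rho\frac1{s-\rho},\qquad
G(s)=\frac1{s-1}+\frac12\frac{\Gamma'}{\Gamma}\Bigl(\frac s2+1\Bigr)-\frac12\log\pi,
\end{equation}
in which conjugate zeros are summed together.

\begin{lemma}\label{gamma}
For $t\ge2$ and $0\le\sigma\le3/2$, we have $|G'(s)|\le\frac23$ and $\Re G(s)\le\frac12\log t-\frac13$.
\end{lemma}

\begin{proof}
Since $G'(s)=-(s-1)^{-2}+\sum_{n\ge1}(s+2n)^{-2}$,
\[
|G'(s)|\le\frac14+\int_0^\infty\frac{dx}{4x^2+4}=\frac14+\frac\pi8<\frac23 .
\]
For $\Re z\ge1/2$, Stirling's formula in Euler--Maclaurin form reads
\[
\frac{\Gamma'}{\Gamma}(z)=\log z-\frac1{2z}-\int_0^\infty\frac{\{x\}(1-\{x\})}{(x+z)^3}\,dx .
\]
The integral has modulus at most $\frac14\int_0^\infty(x^2+|z|^2)^{-3/2}dx=1/(4|z|^2)\le\Re(1/(2z))$. Thus $\Re(\Gamma'/\Gamma)(z)\le\log|z|$. As $\Re(1/(s-1))\le1/8$ and $|s+2|\le2.1t$, we obtain
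\[
\Re G(s)\le\frac18+\frac12\log\frac{2.1t}{2\pi}<\frac12\log t-\frac13 .\qedhere
\]
\end{proof}

The third lemma is the comparison on which the proof rests. Given $\delta>0$ and a point $s$ with $\sigma\le1+\delta$, we write from now on
\[
s_\delta=1+\delta+it,\qquad h=s_\delta-s=1+\delta-\sigma\ge0 .
\]

\begin{lemma}\label{compare}
If $\Re\rho\le1$ and $|s-\rho|\ge\Delta>0$, then
\[
\left|\frac1{s-\rho}-\frac1{s_\delta-\rho}\right|\le\frac h\delta\Bigl(1+\frac h\Delta\Bigr)\Re\frac1{s_\delta-\rho}.
\]
\end{lemma}

\begin{proof}
The left-hand side equals $h/(|s-\rho|\,|s_\delta-\rho|)$. Now use
\[
|s_\delta-\rho|\le|s-\rho|+h\le\Bigl(1+\frac h\Delta\Bigr)|s-\rho|
\qquad\text{and}\qquad
\frac{\delta}{|s_\delta-\rho|^2}\le\Re\frac1{s_\delta-\rho}.\qedhere
\]
\end{proof}

\section{Estimates for $|\zeta'(s)/\zeta(s)|$}

Summing Lemma \ref{compare} over the zeros bounds $\zeta'/\zeta$ in terms of the distance to the nearest one.

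\begin{theorem}\label{distance}
Let $t\ge2$, $0<\delta\le1/2$ and $0\le\sigma\le1+\delta$. If $|s-\rho|\ge\Delta>0$ for every non-trivial zero $\rho$, then
\[
\left|\frac{\zeta'}{\zeta}(s)\right|\le\frac1\delta+\frac h\delta\Bigl(1+\frac h\Delta\Bigr)\Bigl(\frac1\delta+\frac{\log t}2\Bigr).
\]
\end{theorem}

\begin{proof}
Put $\lambda=(h/\delta)(1+h/\Delta)$, and note that $\lambda\ge2h$. By \eqref{hadamard}, \eqref{e1} and Lemma \ref{gamma},
\[
\sum_\rho\Re\frac1{s_\delta-\rho}\le\frac1\delta+\frac{\log t}2-\frac13 .
\]
Subtract \eqref{hadamard} at $s_\delta$ from \eqref{hadamard} at $s$, and apply Lemma \ref{compare} to each term. This gives
\begin{align*}
\left|\frac{\zeta'}{\zeta}(s)\right|
&\le\left|\frac{\zeta'}{\zeta}(s_\delta)\right|+|G(s_\delta)-G(s)|+\lambda\sum_\rho\Re\frac1{s_\delta-\rho}\\
&\le\frac1\delta+\frac{2h}3+\lambda\Bigl(\frac1\delta+\frac{\log t}2-\frac13\Bigr).
\end{align*}
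Since $2h/3\le\lambda/3$, the theorem follows.
\end{proof}

\subsection{Under a partial Riemann hypothesis}

\begin{proof}[Proof of Corollary \ref{corRH}]
For $\sigma\ge3/2$, use \eqref{e1}. Otherwise take $\delta=1/2$ and $\Delta=\sigma_0-1/2$, so that $h\le1-\Delta$. Every zero has $\beta=1/2$ or $|\gamma-t|\ge1/2$, and in both cases $|s-\rho|\ge\Delta$. Theorem \ref{distance} gives
\[
\left|\frac{\zeta'}{\zeta}(s)\right|\le2+\frac{1-\Delta}{\Delta}(4+\log t)\le\frac{4+\log t}{\Delta}.
\]
For the second assertion, note that $4/\log13<1.56$.
\end{proof}

\subsection{In the classical zero-free region}

Let
\[
D(\sigma,t)=\sigma-1+\frac c{\log t}
\]
be the horizontal distance from $s$ to the edge of the zero-free region. We now prove \eqref{key}.

\begin{theorem}\label{classical}
If $t\ge13$ and $D(\sigma,t)>0$, then $|\zeta'(s)/\zeta(s)|\le2.1/D(\sigma,t)$.
\end{theorem}

\begin{proof}
Write $L=\log t$ and $D=D(\sigma,t)$. If $\sigma\ge1+1/L$, then $D\le(1+c)(\sigma-1)$, and \eqref{e1} suffices. So suppose that $\sigma\le1+1/L$, and take $\delta=1/L<1/2$. Then $D+h=(1+c)/L$.

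The function $1-c/\log u$ is increasing for $u>1$, and its derivative $c/(u\log^2u)$ is less than $0.003$ for $u\ge13$. By \eqref{zfr}, whether $|\gamma|\le t$ or $|\gamma|>t$, every zero therefore satisfies $\beta\le1-c/L+0.003|\gamma-t|$. Hence
\[
D\le\sigma-\beta+0.003|\gamma-t|\le1.003\,|s-\rho| .
\]
We may thus take $\Delta=D/1.003$, and then $1+h/\Delta\le1.003(1+c)/(LD)$. With $\kappa=\frac32\cdot1.003(1+c)>1$, Theorem \ref{distance} gives
\[
\left|\frac{\zeta'}{\zeta}(s)\right|\le L+\frac{\kappa Lh}{D}\le\frac{\kappa L(D+h)}D=\frac{\kappa(1+c)}D .
\]
Finally, $\kappa(1+c)<1.5045\cdot1.18^2<2.1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corQ}]
In the region \eqref{region} we have $D(\sigma,t)\ge v/(W_0\log t)$, and $2.1W_0<11.7$.
\end{proof}

\section{Estimates for $|1/\zeta(s)|$}

The derivative of $\log|\zeta(\sigma+it)|$ with respect to $\sigma$ is $\Re(\zeta'/\zeta)(s)$. So integrating Theorem \ref{classical} gives the following at once.

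\begin{theorem}\label{ratio}
If $t\ge13$ and $1-c/\log t<\sigma\le\sigma'$, then both $|\zeta(\sigma'+it)/\zeta(\sigma+it)|$ and its reciprocal are at most
\[
\left(\frac{D(\sigma',t)}{D(\sigma,t)}\right)^{2.1}.
\]
\end{theorem}

For $t\ge13$, we choose $\sigma_1=1+c/\log t$. By \eqref{e2},
\begin{equation}\label{595}
\zeta(\sigma_1)\le1+W_0\log t\le5.95\log t .
\end{equation}
Let $s$ lie in the region \eqref{region}. If $\sigma\le\sigma_1$, we apply Theorem \ref{ratio} with $\sigma'=\sigma_1$, noting that $D(\sigma_1,t)/D(\sigma,t)\le2/v$ and $2^{2.1}<4.29$. This gives
\begin{equation}\label{reduce}
\left|\frac1{\zeta(s)}\right|\le\frac{4.29}{v^{2.1}}\,\sup_{x\ge\sigma_1}\left|\frac1{\zeta(x+it)}\right| ,
\end{equation}
which is also true, trivially, if $\sigma\ge\sigma_1$. The two bounds for $1/\zeta$ come from estimating the supremum by \eqref{e2} and by \eqref{e3}, respectively.

\begin{proof}[Proof of Corollary \ref{corY}]
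The first assertion follows from \eqref{reduce}, \eqref{e2} and \eqref{595}, since $4.29\cdot5.95<26$.

It remains to treat $\sigma=1$ and $2\le t\le13$. As $|\gamma|>14$, Theorem \ref{distance} applies on the segment from $1+it$ to $3/2+it$, with $\Delta=1$ and $\delta=1/2$. Hence
\[
\log\left|\frac{\zeta(3/2+it)}{\zeta(1+it)}\right|\le\int_0^{1/2}\bigl(2+h(1+h)(4+\log t)\bigr)\,dh=\frac53+\frac{\log t}6 .
\]
By \eqref{e2}, it follows that $|1/\zeta(1+it)|\le3e^{5/3}t^{1/6}$. The function $t^{1/6}/\log t$ decreases on $[2,13]$, and $3e^{5/3}2^{1/6}/\log2<25.8$.
\end{proof}

\subsection{The exponent $11/12$}

\begin{proof}[Proof of Corollary \ref{corY'}]
For $t\ge13$ we have $\log2t\le1.28\log t$, and so
\[
\frac{D(\sigma_1,2t)}{D(1,2t)}=1+\frac{\log2t}{\log t}\le2.28 .
\]
Theorem \ref{ratio} at height $2t$, followed by \eqref{ford} with $\sigma=1$, gives
\[
|\zeta(\sigma_1+2it)|\le2.28^{2.1}\cdot76.2\,(1.28\log t)^{2/3}\le510(\log t)^{2/3}.
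\]
By \eqref{e3} and \eqref{595}, the supremum in \eqref{reduce} is therefore at most
\[
(5.95\log t)^{3/4}\bigl(510(\log t)^{2/3}\bigr)^{1/4}\le18.11(\log t)^{11/12},
\]
and $4.29\cdot18.11<78$. For $\sigma=1$ and $2\le t\le13$, use Corollary \ref{corY} and the inequality $26\log t\le78(\log t)^{11/12}$, which holds in this range.
\end{proof}

\subsection{The Korobov--Vinogradov region}

In this wider region the term $\frac12\log t$ in Theorem \ref{distance} is too large. We therefore apply Lemma \ref{compare} to the nearby zeros only. They are isolated by Landau's classical argument \cite[\S3.9]{Titchmarsh}, which we include. Nothing in this subsection is used for the explicit bounds.

\begin{proof}[Proof of Corollary \ref{corKV}]
By compactness and \eqref{e2}, we may assume that $t$ is large. Implied constants may depend on $Z$. Take $\delta=\eta(t)$ and $R=\delta\log\log t$, so that $R^{3/2}\log t=\log\log t$. On the disc $|z-s_\delta|\le R$, use \eqref{ford} where $\Re z\le1$, and the elementary bound $\zeta(z)\ll\log t$ \cite[Theorem 3.5]{Titchmarsh} where $\Re z\ge1$. Together with \eqref{e2}, these give $|\zeta(z)/\zeta(s_\delta)|\le e^M$ on the disc, with $M\ll\log\log t$.

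Let $\rho$ now run over the zeros with $|\rho-s_\delta|\le R/2$, and put $g(z)=\zeta(z)/\prod_\rho(z-\rho)$. On the boundary of the disc we have $|z-\rho|\ge|s_\delta-\rho|$. So $|g(z)/g(s_\delta)|\le e^M$ there, and hence throughout the disc. On $|z-s_\delta|\le R/2$, the function $\log(g(z)/g(s_\delta))$ is holomorphic, vanishes at the centre, and has real part at most $M$. By Carath\'eodory's inequality, its $n$th Taylor coefficient has modulus at most $2M(R/2)^{-n}$. Thus $g'/g\ll M/R\ll1/\delta$ on $|z-s_\delta|\le R/4$, where we conclude that
\begin{equation}\label{local}
\frac{\zeta'}{\zeta}(z)=\sum_\rho\frac1{z-\rho}+O\Bigl(\frac1\delta\Bigr).
\end{equation}

Taking $z=s_\delta$ and using \eqref{e1}, we find that $\sum_\rho\Re(1/(s_\delta-\rho))\ll1/\delta$. Now let $1-\delta/Z\le\sigma\le1+\delta$, so that $h\ll\delta$ and $h\le R/4$. Each zero in \eqref{local} has $1-\beta\ge(1+o(1))\delta/Z_0$, and so $|s-\rho|\gg\delta$. Lemma \ref{compare} and \eqref{local} then give $\zeta'(s)/\zeta(s)\ll1/\delta$. On integrating, we obtain
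\begin{equation}\label{flat}
|\zeta(\sigma+it)|\asymp|\zeta(1+it)|\qquad\bigl(1-\eta(t)/Z\le\sigma\le1+\eta(t)\bigr).
\end{equation}

This time choose $\sigma_1=1+\eta(2t)$, and note that $\delta\ll\eta(2t)\le\delta$. By \eqref{flat} at height $2t$ and \eqref{ford}, we have $\zeta(\sigma_1+2it)\ll(\log t)^{2/3}$. For $\sigma\ge\sigma_1$, the inequality \eqref{e3} now gives
\[
1/\zeta(s)\ll\delta^{-3/4}(\log t)^{1/6}=(\log t)^{2/3}(\log\log t)^{1/4},
\]
and \eqref{flat} at height $t$ extends this to $\sigma\ge1-\eta(t)/Z$.
\end{proof}

\section{Concluding remarks}

The zeros enter Theorem \ref{distance} only through $\Delta$, so a new zero-free region can be inserted without further computation. For example, Bellotti, Trudgian and Yang \cite{BTY} have obtained the classical region with the constant $4.896$. The proof of Theorem \ref{classical} then goes through with $c=1/4.896$ and with $2.2$ in place of $2.1$. We kept $W_0=5.558691$ so that our constants and those of \cite{Leong} rest on the same region. The zero-free half-plane $\sigma>7/8$ announced in \cite{OpenAI} would lead to bounds of much smaller order, but it lies far deeper, and we have not used it.

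We have preferred short arguments to the best constants. For $t\ge H_0$, Lee and Leong \cite{LL} report values of $Y'$ that are smaller than ours near the edge of the region, such as $1237$ at $W=5.56$. They also give an explicit form of Corollary \ref{corKV}. Their method is that of \cite{Leong}, with the integration divided into thousands or millions of separately optimised steps. We do not claim to recover those further results.

\begin{thebibliography}{99}

\bibitem{Bellotti} C. Bellotti, \emph{Explicit bounds for the Riemann zeta function and a new zero-free region}, J. Math. Anal. Appl. \textbf{536} (2024), 128249.

\bibitem{BTY} C. Bellotti, T. Trudgian and A. Yang, \emph{Zero-free regions inspired by work of Heath-Brown}, arXiv:2603.21490.

\bibitem{CHL} M. Cully-Hugill and N. Leong, \emph{Explicit estimates for the Riemann zeta function close to the $1$-line}, arXiv:2312.09412.

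\bibitem{Davenport} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{Ford} K. Ford, \emph{Vinogradov's integral and bounds for the Riemann zeta function}, Proc. London Math. Soc. (3) \textbf{85} (2002), 565--633.

\bibitem{HT} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.

\bibitem{HLY} G. A. Hiary, N. Leong and A. Yang, \emph{Explicit bounds for the Riemann zeta-function on the $1$-line}, arXiv:2306.13289.

\bibitem{Landau} E. Landau, \emph{\"Uber die Wurzeln der Zetafunktion}, Math. Z. \textbf{20} (1924), 98--104.

\bibitem{LL} E. S. Lee and N. Leong, \emph{New explicit bounds for Mertens function and the reciprocal of the Riemann zeta function}, arXiv:2208.06141.

\bibitem{Leong} N. Leong, \emph{Explicit estimates for the logarithmic derivative and the reciprocal of the Riemann zeta function}, arXiv:2405.04869.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

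\bibitem{MTY} M. J. Mossinghoff, T. S. Trudgian and A. Yang, \emph{Explicit zero-free regions for the Riemann zeta-function}, Res. Number Theory \textbf{10} (2024), Paper No. 11.

\bibitem{OpenAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{PT} D. Platt and T. Trudgian, \emph{The Riemann hypothesis is true up to $3\cdot10^{12}$}, Bull. London Math. Soc. \textbf{53} (2021), 792--797.

\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{Trudgian} T. Trudgian, \emph{Explicit bounds on the logarithmic derivative and the reciprocal of the Riemann zeta-function}, Funct. Approx. Comment. Math. \textbf{52} (2015), 253--261.

\end{thebibliography}

\end{document}
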